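# Viscous Fluid Cosmologies of Every Bianchi Type with Decaying Vacuum Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-tilted Bianchi models with bulk viscosity, shear viscosity and a variable cosmological term $\Lambda(H)$ are studied without prescribing the Hubble parameter. For a wide class of viscosity and vacuum laws, every expanding solution of types I–VIII keeps a positive density and approaches de Sitter geometry. The same holds in type IX under an explicit bound on the curvature. The exact decay rate of the shear is obtained. Shear viscosity improves this rate in types I and V. Generically in all other types it leaves the rate unchanged and slows the decay of the Weyl curvature. For laws polynomial in $H$, types I and V are the only types in which acceleration can never be reversed. They are also the only types with no shearing solution of positive density reaching back to the big bang.

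## 1 Introduction

Bianchi models are the simplest setting in which to ask whether the isotropy of the universe has a dynamical origin. Wald [1] proved that a positive constant $\Lambda$ isotropizes all expanding models of types I–VIII, and those of type IX with small enough curvature. His proof needs the strong and dominant energy conditions. Starobinsky [2] found the corresponding late-time expansion of the metric.

Viscous fluids need not satisfy these energy conditions, and they have mostly been treated one type at a time. Misner [3] derived the balance law for the viscous loss of anisotropy energy. Belinskii and Khalatnikov [4] and Grøn [5] analysed type I, and Coley and Dunn [6] type V. Kohli and Haslam [7] studied types IV and IX by fixed-point and numerical methods. They observed in type IV that bulk viscosity matters more than shear viscosity for isotropization. Shogin, Amundsen and Hervik [8] found the future equilibria of types IV and V in causal thermodynamics, and conjectured from numerical runs that these attract globally. Ganguly [9] considered contracting models of all types. Moreno, Orjuela-Quintana and Rodríguez [10] treated a general class of bulk viscosity laws in the isotropic case.

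A vacuum energy that decreases with time is often modelled by the running law $\Lambda=\Lambda_0+3\nu H^2$ [11]. Bruni, Maier and Waters [12] recently studied an interacting vacuum in type I. Bali, Singh and Singh [13] combined a variable $\Lambda$ with both viscosities in type V. They imposed $H=a(1+R^{-n})$, where $R$ is the mean scale factor, and read off $\Lambda$ from the field equations. Their solution passes once from deceleration to acceleration, retains a nonzero density, and has shear $\sigma\propto R^{-3-6\eta_0}$, where $\eta_0$ measures the shear viscosity. They concluded that shear viscosity hastens isotropization. Ali [14] used the same ansatz with variable $G$.

In this paper we remove both the ansatz and the restriction to type V. We prove a no-hair theorem for general viscosity and vacuum laws (Theorem 1) and find the exact rates of isotropization (Theorem 2). We then determine the types in which the transition to acceleration is unique (Theorem 3), and those in which a shearing model can start at a big bang with positive density (Theorem 4). To our knowledge these statements are new.

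## 2 Metric and Field Equations

Let $e^a$ be left-invariant one-forms on a three-dimensional Lie group with structure constants $C^c{}_{ab}$. We take

$$ds^2=-dt^2+R^2(t)\,h_{ab}(t)\,e^ae^b,\qquad \det h=1,\qquad H=\dot R/R. \tag{1}$$

The fluid velocity $v^i$ is orthogonal to the slices. In units $8\pi G=c=1$, the source is a cosmological term $\Lambda$ together with

$$T_{ij}=\rho v_iv_j+(p-3\zeta H)(g_{ij}+v_iv_j)-2\eta\sigma_{ij}, \tag{2}$$

where $\zeta$ and $\eta$ are the bulk and shear viscosities.

We write $\boldsymbol\sigma$ for the matrix $\sigma^a{}_b$ and put $\sigma^2=\frac12\operatorname{tr}\boldsymbol\sigma^2$. Let $S(h)$ be the trace-free Ricci tensor of $h$, with mixed indices, and let $V(h)$ be minus half its scalar curvature. With

$$K=V/R^2,\qquad X=\rho+p-3\zeta H,$$

the field equations are [15, 16]

$$\dot h=2h\boldsymbol\sigma,\qquad \dot{\boldsymbol\sigma}=-(3H+2\eta)\boldsymbol\sigma-R^{-2}S(h), \tag{3}$$

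$$\rho+\Lambda=3H^2-\sigma^2-K, \tag{4}$$

$$\dot H=-\tfrac12X-\sigma^2-\tfrac13K, \tag{5}$$

$$(\operatorname{div}\boldsymbol\sigma)_a=\sigma^b{}_cC^c{}_{ab}-\sigma^b{}_aC^c{}_{bc}=0. \tag{6}$$

The constraint (6) is linear with constant coefficients, and $\operatorname{div}S=0$ by the contracted Bianchi identity. Hence (3) preserves (6). The deceleration parameter is $q=-1-\dot H/H^2$.

We use two known facts about the spatial geometry [1, 15, 17].

* $V\ge-\kappa$. In types I–VIII we have $\kappa=0$, and $V=0$ only for flat metrics. In type IX, $\kappa$ is half the scalar curvature of the round metric with $\det h=1$.
* $S(h)=0$ for all $h$ in types I and V, and for no $h$ in types II, III, IV, VI$_0$, VI$_h$ and VIII. In types VII$_0$, VII$_h$ and IX it vanishes on a proper analytic subset of the metrics.

The variation of the scalar curvature is $-\langle\mathrm{Ric},\delta h\rangle+\operatorname{div}\operatorname{div}\delta h-\Delta\operatorname{tr}\delta h$. With (6) this gives $\dot V=\operatorname{tr}(\boldsymbol\sigma S)$. From (3),

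$$(\sigma^2)^{\displaystyle\cdot}=-(6H+4\eta)\sigma^2-R^{-2}\operatorname{tr}(\boldsymbol\sigma S). \tag{7}$$

Therefore

$$\frac{d}{dt}\left(R^2\sigma^2+V\right)=-4(H+\eta)R^2\sigma^2. \tag{8}$$

This is a form of Misner's balance law [3]. It contains neither $\zeta$ nor $\Lambda$, and it replaces the strong energy condition in what follows. As long as $H>0$ and $\eta\ge0$, it gives

$$\sigma^2+|K|\le C R^{-2}. \tag{9}$$

Here and below, $C$ is a constant depending on the solution.

Differentiating (4) and using (5) and (8), we obtain

$$\dot\rho+\dot\Lambda=-3HX+4\eta\sigma^2. \tag{10}$$

Eliminating $\sigma^2$ or $H^2$ with (4) gives two further forms of (5):

$$\dot H=-3H^2+\Lambda+\tfrac32\zeta H+\tfrac12(\rho-p)+\tfrac23K, \tag{11}$$

$$\ddot R/R=\tfrac13\Lambda+\tfrac32\zeta H-\tfrac16(\rho+3p)-\tfrac23\sigma^2. \tag{12}$$

## 3 Solution of the Field Equations

We close the system with functions $p(\rho)$, $\zeta(\rho,H)$, $\eta(\rho,H)$ and $\Lambda(H)$. They are continuous for $\rho,H\ge0$ and smooth for $\rho,H>0$. We assume:

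* **(A1)** $0\le p\le\rho$; $\ \zeta,\eta,\Lambda\ge0$; and $0\le\Lambda'<6H$ for $H>0$.
* **(A2)** $\Lambda(0)+\zeta(0,0)>0$.
* **(A3)** For each $d>0$, $X\to+\infty$ as $H\to\infty$, uniformly over $\rho>0$ with $|\rho+\Lambda-3H^2|\le d$.

Condition (A3) says that bulk viscosity does not overwhelm the fluid at high density.

Take data with $\rho(0)>0$ and $H(0)>0$, and put $\kappa_0=\kappa/R(0)^2$. We require some $H_-\in(0,H(0))$ such that

$$\begin{aligned}
\Lambda(H_-)+\tfrac32H_-\zeta(\rho,H_-)-3H_-^2&>\tfrac23\kappa_0 &&\text{for }0<\rho\le3H_-^2+\kappa_0,\\
9H\zeta\,(6H-\Lambda')&\ge2\kappa_0\Lambda' &&\text{for }\rho>0,\ H\ge H_-.
\end{aligned}\tag{13}$$

In types I–VIII, $\kappa_0=0$, and (A1) and (A2) give (13) for every small $H_-$. So (13) is a restriction only in type IX.

**The late-time state.** Consider the maximal forward interval on which $\rho,H>0$. On it $K\ge-\kappa_0$ and (9) holds.

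If $H=H_-$, then (4) gives $\rho\le3H_-^2+\kappa_0$, and (11) and (13) give $\dot H>0$. Thus $H>H_-$ throughout. By (5), (9) and (A3), $\dot H<0$ when $H$ is large, so $H$ is bounded above.

Inserting $\dot\Lambda=\Lambda'\dot H$ in (10), we get

$$\dot\rho=-\left(3H-\tfrac12\Lambda'\right)(\rho+p)+\tfrac32\zeta H(6H-\Lambda')+\tfrac13\Lambda'K+(4\eta+\Lambda')\sigma^2 .$$

The second and third terms have a non-negative sum by (13). Hence $\dot\rho\ge-6H\rho$, and $\rho R^6$ does not decrease.

For any fixed vector $u\ne0$, equation (3) gives $|\frac{d}{dt}\ln h(u,u)|\le2\sqrt2\,\sigma$. The solution therefore stays in a compact subset of the domain on bounded time intervals, and it exists for all $t\ge0$. Since $R\ge R(0)e^{H_-t}$, the shear is integrable by (9). So $h$ tends to a positive definite limit $h_\infty$.

It remains to show that $H$ converges. Put

$$F(H)=\tfrac12X\big(3H^2-\Lambda(H),H\big).$$

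Suppose that a compact interval $J$ of positive length lies strictly between $\liminf H$ and $\limsup H$. By (4) and (9), $3H^2-\Lambda\ge0$ at $\liminf H$. This function is strictly increasing, so it is positive on $J$. At late times with $H\in J$ we therefore have

$$\dot H=-F(H)+O(R^{-2}).$$

Each value in $J$ is taken at arbitrarily late times both with $\dot H\ge0$ and with $\dot H\le0$. Hence $F=0$ on $J$, and $|\dot H|\le CR^{-2}$ there. As $R^{-2}$ is integrable, $H$ can cross $J$ only finitely often, a contradiction.

Thus $H\to H_\infty\ge H_-$. By (4) and (5), $\rho$ and $\dot H$ converge too, and the limit of $\dot H$ must be zero. We have proved:

**Theorem 1.** *Assume (A1)–(A3), and in type IX also (13). Every solution with $\rho(0),H(0)>0$ exists for all $t\ge0$ and keeps $\rho,H>0$. As $t\to\infty$,*

$$H\to H_\infty>0,\qquad q\to-1,\qquad \sigma\to0,\qquad h\to h_\infty,\qquad \rho\to\rho_\infty,$$

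*where*

$$\rho_\infty=3H_\infty^2-\Lambda(H_\infty),\qquad \rho_\infty+p(\rho_\infty)=3H_\infty\,\zeta(\rho_\infty,H_\infty).$$

**Polynomial laws.** The main example combines the running vacuum with the viscosities of [13], leaving out their term in $\ddot R/R$:

$$p=\omega\rho,\qquad \eta=3\eta_0H,\qquad \zeta=\zeta_0+\zeta_1H,\qquad \Lambda=\Lambda_0+3\nu H^2. \tag{14}$$

Throughout, we take $0\le\omega\le1$, $\eta_0>0$, $\zeta_0,\zeta_1,\Lambda_0\ge0$, $0\le\nu<1$ and

$$n:=\tfrac32\left[(1+\omega)(1-\nu)-\zeta_1\right]>1 .$$

Then (A1) and (A3) hold, and (A2) reads $\Lambda_0+\zeta_0>0$. With $b=\frac12(1-\omega)$ and $c=\frac16(1+3\omega)$, equation (5) becomes

$$\dot H=-F(H)-b\sigma^2+cK,\qquad F=nH^2-\tfrac32\zeta_0H-\tfrac12(1+\omega)\Lambda_0. \tag{15}$$

All solutions in Theorem 1 then have the same limits:

$$H_\infty=\frac{3\zeta_0+\sqrt{9\zeta_0^2+8n(1+\omega)\Lambda_0}}{4n},\qquad \rho_\infty=\frac{3H_\infty(\zeta_0+\zeta_1H_\infty)}{1+\omega}. \tag{16}$$

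Condition (A2) is also necessary in this family. To see this, let $\Lambda_0=\zeta_0=0$. We construct a viscous analogue of the Collins–Stewart solution of type II [16]. In this type, for diagonal $h$,

$$R^{-2}S=\tfrac43K\operatorname{diag}(2,-1,-1).$$

Put $\boldsymbol\sigma=sH\operatorname{diag}(-2,1,1)$, with $s$ and $K/H^2$ constant. Then $\dot K=-(2+8s)HK$, and equations (3) and (15) reduce to

$$q=4s,\qquad K/H^2=\tfrac32s(1+3\eta_0-2s),$$

$$1+4s-n-3bs^2+\tfrac32cs(1+3\eta_0-2s)=0 .$$

The left side of the last equation is negative at $s=0$. It is positive at $s=\frac12$, because $n\le3-3b$. So there is a root with $0<s<\frac12$. For this root $K>0$, and (12) gives $c\rho\ge(4s-2s^2)H^2>0$. The ratio $\sigma/H=\sqrt3\,s$ is constant.

Hence, for the laws (14), *all expanding positive-density models of types I–VIII isotropize if and only if $\Lambda_0+\zeta_0>0$.*

**Rates of isotropization.** We now use only (3) and (6). We assume $H>0$ and $\eta\ge0$, with finite limits $H_\infty>0$ and $\eta_\infty$. As before, (9) gives $h\to h_\infty$. Write $S_\infty=S(h_\infty)$.

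The matrix $Y=R^2\boldsymbol\sigma$ obeys $\dot Y=-(H+2\eta)Y-S(h)$. The coefficient and the source both converge, so

$$R^2\boldsymbol\sigma\to-\frac{S_\infty}{H_\infty+2\eta_\infty}. \tag{17}$$

For the stress (2), the electric part of the Weyl tensor is [18]

$$E=R^{-2}S+(H+\eta)\boldsymbol\sigma-\left(\boldsymbol\sigma^2-\tfrac23\sigma^2\mathbb 1\right).$$

The magnetic part is $\operatorname{curl}\boldsymbol\sigma=O(\sigma/R)=O(R^{-3})$. Substituting (17), we get

$$R^2E\to\frac{\eta_\infty}{H_\infty+2\eta_\infty}\,S_\infty. \tag{18}$$

Suppose next that $S_\infty=0$. Put $W=R^3\exp(2\int_0^t\eta\,dt)$, so that $\dot W/W\to m:=3H_\infty+2\eta_\infty$. Equation (3) and the smoothness of $S$ give

$$(W\boldsymbol\sigma)^{\displaystyle\cdot}=-WR^{-2}S,\qquad |S(h(t))|\le C\int_t^\infty\sigma\,dt'. \tag{19}$$

Assume $\sigma=O(e^{-\lambda t})$ with $\lambda>0$, which (17) gives for $\lambda=H_\infty$. Then for every $\epsilon>0$,

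$$(W\boldsymbol\sigma)^{\displaystyle\cdot}=O\big(e^{(m-\lambda-2H_\infty+\epsilon)t}\big).$$

If $\lambda>m-2H_\infty$, this is integrable. Otherwise integration gives $\sigma=O(e^{-(\lambda+H_\infty)t})$, and we repeat the argument. After finitely many steps we find that $W\boldsymbol\sigma$ has a limit.

Suppose this limit is zero, and let $M(t)=\sup_{t'\ge t}W\sigma$. Since $W(t)\int_t^\infty W^{-1}dt'$ is bounded, (19) gives $W|S|\le CM$. Integrating from infinity,

$$M(t)\le CM(t)\int_t^\infty R^{-2}dt'.$$

So $M=0$ at late times. By uniqueness for (3), $\boldsymbol\sigma\equiv0$ and $S\equiv0$, and the solution is Friedmann–Robertson–Walker (FRW).

Finally, we show that $S_\infty=0$ is exceptional in types VII$_0$, VII$_h$ and IX, for the laws (14) with (A2). In types VII$_0$ and IX we may take $h$ and $\boldsymbol\sigma$ diagonal [15], which solves (6).

In type VII$_h$, use the standard orthonormal frame of [15], with structure constants $\alpha\ne0$ and $N_2N_3>0$. One component of (6) determines $\sigma_{11}$. The other two form a linear system for $\sigma_{12},\sigma_{13}$ with determinant $9\alpha^2+N_2N_3>0$. So (6) has constant rank.

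In each case (3) and (15) define a smooth vector field on a manifold with coordinates $(h,\boldsymbol\sigma,r,H)$, where $r=R^{-2}$ is allowed to take any real value. The points $(h,0,0,H_\infty)$ form a manifold of equilibria. The transverse eigenvalues are $-m$, $-2H_\infty$ and $-F'(H_\infty)$, all negative.

By Fenichel's theorem [19], a manifold of equilibria with negative transverse eigenvalues locally has a neighbourhood $C^1$-foliated by the stable manifolds of its points. The map from data to $h_\infty$ is thus a submersion near the equilibria. Composing with the flow, it is a submersion on their whole basin of attraction. The preimage of the closed null set $\{S=0\}$ is therefore relatively closed and null. We have proved:

**Theorem 2.** *Let a solution have $H>0$ and $\eta\ge0$, with finite limits $H_\infty>0$ and $\eta_\infty$. This includes every solution of Theorem 1. Then (17) and (18) hold, and exactly one of the following occurs:*

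1. *$S_\infty\neq0$, and $R^2\sigma$ has a positive limit.*
2. *$S_\infty=0$, and $\sigma R^3\exp(2\int\eta\,dt)$ has a positive limit.*
3. *The solution is FRW.*

*Case 1 never occurs in types I and V, and always occurs in types II, III, IV, VI$_0$, VI$_h$ and VIII. For the laws (14) in types VII$_0$, VII$_h$ and IX, it occurs for all data of Theorem 1 outside a relatively closed set of measure zero.*

**Transition to acceleration.** Take the laws (14) with (A2). Equation (15) gives

$$R\ddot R=(1-n)\dot R^2+\tfrac32\zeta_0R\dot R+\tfrac12(1+\omega)\Lambda_0R^2-bR^2\sigma^2+cV.$$

In types I and V, $V$ is constant because $S=0$. By (8), at any instant with $\ddot R=0$,

$$\frac{d}{dt}(R\ddot R)=\tfrac32\zeta_0\dot R^2+(1+\omega)\Lambda_0R\dot R+4b(H+\eta)R^2\sigma^2>0.$$

So $\ddot R$ has at most one zero. By Theorem 1, it has exactly one if $q(0)>0$.

Every other type has a metric $h$ with $V>0$ and $S\ne0$. Set $\nu=\zeta_0=\zeta_1=0$, and choose

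$$R=1,\qquad \boldsymbol\sigma=-\epsilon S,\qquad \rho=\sigma^2,\qquad \Lambda_0=(2+3c)\sigma^2,$$

with $H>0$ given by (4). These data satisfy (6), and $\ddot R=0$ by (12). From (7), (10) and (12),

$$\frac{d}{dt}\frac{\ddot R}{R}=-\tfrac23\epsilon\operatorname{tr}S^2+O(\epsilon^2).$$

This is negative for small $\epsilon>0$, so the solution returns from acceleration to deceleration.

In type VII$_0$ the number of transitions is unbounded, for each law (14) with (A2). The cause is the rapid oscillation known from perfect fluid models of this type [20]. Let the orthonormal structure constants be $(0,u+x,u-x)$ with $u>|x|$, and let $\boldsymbol\sigma=\operatorname{diag}(-2z,z+y,z-y)$. Then $K=x^2$ and $\sigma^2=y^2+3z^2$, and (3) becomes

$$\dot x=(2z-H)x+2uy,\qquad \dot y=-(3H+2\eta)y-2ux,$$

$$\dot u=(2z-H)u+2xy,\qquad \dot z=-(3H+2\eta)z-\tfrac23x^2 .$$

Start from $y=z=0$, $x^2=\delta$ and $u=U$, with $H>0$ fixed by $F(H)-H^2=\frac12c\delta$. For $\delta=0$ we would have $\frac12(1+\omega)\rho=H^2+\frac32\zeta H>0$. So $\rho(0)>0$ for small $\delta>0$.

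Use the time $\tau=Ut$ and let $U\to\infty$. The system for $(x,y,z,u/U,H)$ depends smoothly on $1/U$. At $1/U=0$, the quantities $z$, $u/U$ and $H$ are constant, while $x^2=\delta\cos^22\tau$ and $y^2=\delta\sin^22\tau$. Hence, uniformly on bounded intervals of $\tau$,

$$\ddot R/R\to\delta\left(c\cos^22\tau-b\sin^22\tau-\tfrac12c\right).$$

The limit changes sign in every period. We have proved:

**Theorem 3.** *Consider the laws (14) with (A2), and solutions with $\rho,H>0$.*

1. *In types I and V, every initially decelerating solution has exactly one transition to acceleration.*
2. *In each other type, some law admits a solution that returns from acceleration to deceleration.*
3. *In type VII$_0$, every law admits solutions with arbitrarily many transitions.*

**The big bang.** Consider an expanding solution of type I or V with $\eta=3\eta_0H$, $\eta_0>0$. Suppose that $\rho,\Lambda,\zeta\ge0$ and $p\le\rho$ all the way back to $R=0$. No other property of $\Lambda$ or $\zeta$ is needed.

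By (11), $\dot H\ge-3H^2$, so $H\le CR^{-3}$ as $R\to0$. But (3) gives $\sigma=kR^{-3-6\eta_0}$ with $k$ constant, and (4) gives $\sigma^2\le3H^2$. This forces $k=0$.

In the other types, the spatial curvature can generate shear from an isotropic singularity, as it does for perfect fluids [21]. Take the laws (14) with (A2). Put $\Sigma=\boldsymbol\sigma/H$, $\xi=\dot R^{-2}$ and $\chi=1/H$, and let a prime now denote $d/d\ln R$. Equations (3) and (15) become

$$h'=2h\Sigma,\qquad \Sigma'=(q-2-6\eta_0)\Sigma-\xi S(h),\qquad \xi'=2q\xi,\qquad \chi'=(1+q)\chi,$$

$$q=n-1-\tfrac32\zeta_0\chi-\tfrac12(1+\omega)\Lambda_0\chi^2+\tfrac12b\operatorname{tr}\Sigma^2-c\,\xi V(h).$$

For any $h_0$, the point $(h_0,0,0,0)$ is an equilibrium. Its linearization is triangular. The eigenvalues associated with $h,\Sigma,\xi,\chi$ are, respectively,

$$0,\qquad n-3-6\eta_0<0,\qquad 2(n-1)>0,\qquad n>0 .$$

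By the strong unstable manifold theorem, there is a two-dimensional local manifold of orbits that tend exponentially to this point as $\ln R\to-\infty$. It is a graph over $(\xi,\chi)$. Take a point on it with small $\xi,\chi>0$, and set $H=1/\chi$ and $R=\chi/\sqrt\xi$.

Along its orbit, $(\operatorname{div}\Sigma)'=(q-2-6\eta_0)\operatorname{div}\Sigma$, and the coefficient is negative near the equilibrium. A nonzero $\operatorname{div}\Sigma$ would grow towards the past, whereas $\Sigma\to0$. So (6) holds.

The elapsed time $\int_{-\infty}\chi\,d\ln R$ is finite. Moreover $q\to n-1$ and $\rho/H^2\to3(1-\nu)$ as $R\to0$. The density is thus positive up to the chosen point, and Theorem 1 continues the solution from there.

In type IX we have $\kappa_0=\kappa\xi/\chi^2$. If $\zeta_0>0$, then (13) holds when $\chi$ is fixed, $H_-<\min(\frac12\zeta_0,1/\chi)$, and $\xi$ is small enough.

If $S(h_0)\neq0$, then (3) shows that the shear does not vanish identically. We have proved:

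**Theorem 4.** *Take the laws (14) with (A2), and in type IX let $\zeta_0>0$. A shearing solution with $\rho,H>0$ for all $0<R<\infty$ exists if and only if the type is neither I nor V. In every other type, each $h_0$ with $S(h_0)\ne0$ is the initial conformal metric of such solutions. They begin a finite time in the past with $\rho\to\infty$ and $q\to n-1>0$, and they tend to the state (16).*

## 4 Discussion

For the laws (14) with (A2), and with the stated conditions in type IX, the results are as follows.

| Bianchi type | Late-time shear | At most one transition, for all laws | Shearing solution with $\rho>0$ from $R=0$ |
|---|---|---|---|
| I, V | $R^{-3-6\eta_0}$, or zero | yes | no |
| II, III, IV, VI$_0$, VI$_h$, VIII | $R^{-2}$ | no | yes |
| VII$_0$, VII$_h$, IX | $R^{-2}$ generically | no | yes |

The Hubble law of [13] appears as a special solution. For $\Lambda_0=\sigma=K=0$, equation (15) gives $H=a(1+R^{-n})$ with $a=3\zeta_0/2n$, after rescaling $R$. The residual density (16) is the one found in [13] when their $\ddot R/R$ term is dropped. It is now reached from arbitrary data.

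The density can stay positive while the geometry becomes de Sitter. Indeed $X\to0$, so the Ricci tensor tends to $3H_\infty^2g_{ij}$, and the Weyl tensor tends to zero by (18).

Theorem 2 also covers the exact prescription of [13], including the $\ddot R/R$ term, in every Bianchi type. Given their $R(t)$ and $\eta(t)$, the bound (9) makes (3) solvable for all later times. Equations (4) and (5) then determine $\rho$ and $\Lambda$. In type V, however, the argument preceding Theorem 4 shows that their shearing solution with $\eta_0>0$ must make one of $\rho$, $\Lambda$, $\zeta$ negative near the singularity. A related emptying of the early universe in type I was found in [4].

The improved exponent $3+6\eta_0$ depends on the isotropic spatial curvature of type V. When $S_\infty\ne0$, the shear falls as $R^{-2}$, just as it does without viscosity [2]. For a given $h_\infty$ and $H_\infty$, viscosity only divides its amplitude by $1+6\eta_0$.

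The effect on the tidal field is the opposite. By (18), the Weyl curvature is $o(R^{-2})$ when $\eta_\infty=0$. It is exactly of order $R^{-2}$ when $\eta_\infty>0$ and $S_\infty\neq0$. By this measure, shear viscosity generically delays isotropization.

For constant $\Lambda$ in type IX, condition (13) holds whenever $\Lambda>\frac23\kappa_0$. For the present fluids this improves on Wald's condition $\Lambda>\kappa_0$. The factor $\frac23$ is optimal. For a closed FRW model with $p=\rho$ and $\zeta=0$, equation (11) reads $\dot H=\Lambda-3H^2-\frac23\kappa R^{-2}$. If $\Lambda<\frac23\kappa_0$ and $H(0)$ is small, the expansion stops.

## 5 Conclusion

We have derived isotropization, late-time acceleration and the residual matter density from the field equations, for general viscosity and vacuum laws. The result holds for all expanding positive-density data of types I–VIII, and under condition (13) in type IX. Two features of the type V model, the faster decay of shear and the single transition, hold throughout types I and V but fail in general. For the laws (14), a shearing universe with positive density from the big bang onwards exists exactly in the remaining types.

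These results concern homogeneous, non-tilted fluids with the first-order stress (2). That theory is acausal and has unstable inhomogeneous modes [22]. We make no claim about inhomogeneous perturbations, tilt or causal transport equations.
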